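\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A criterion for Boulet type products]
{A criterion for Boulet type product formulas: how much $k$-strictness is needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Zeng extended Boulet's four-parameter partition generating function to an
arbitrary modulus $k$ by restricting it to $k$-strict partitions. We determine
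exactly how far this restriction can be relaxed. Label the cells of a Ferrers
diagram with period $r\ge 2$ in the row index and period $k$ in the column index,
and impose any hereditary condition on the parts lying between consecutive
multiples of $k$. Then the generating function is a convergent product of
polynomials and their inverses if and only if $k$-strictness holds along one
residue class of positions modulo $r$, apart from one explicit family with $r=2$
that contains Boulet's formula. In particular, the sum over all partitions has a
product formula if and only if $(r-1)(k-1)\le 1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Refining results of Andrews \cite{and} and Stanley \cite{sta}, Boulet \cite{bou}
wrote $a,b,a,b,\dots$ along the odd-indexed rows of a Ferrers diagram and
$c,d,c,d,\dots$ along the even-indexed rows. She showed that the product of the
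labels, summed over all partitions, equals
\begin{equation}\label{boulet}
\frac{(-a,-abc;Q)_\infty}{(ab,ac,Q;Q)_\infty},\qquad Q=abcd.
\end{equation}
Here $(a_1,\dots,a_n;Q)_\infty=\prod_{i=1}^n\prod_{m\ge0}(1-a_iQ^m)$. The version
of \eqref{boulet} for strict partitions, that is, partitions into distinct parts,
contains the little G\"ollnitz identities of Savage and Sills \cite{ss} and their
refinement by Berkovich and Uncu \cite{bu2}.

The same filling makes sense for any two periods $r,k\ge1$. Take variables
$x_{i,j}$ with $i\in\Z/r\Z$ and $j\in\Z/k\Z$, and give a partition
$\pi=(\pi_1,\pi_2,\dots)$ the weight
\[
\omega_\pi=\prod_{h\ge1}\prod_{j=1}^{\pi_h}x_{h,j}.
\]
Throughout, for $1\le l\le k-1$ and $h\ge0$, we write
\[
u_{i,l}=x_{i,1}\cdots x_{i,l},\qquad
W_h=\prod_{i=1}^h\prod_{j=1}^kx_{i,j},\qquad
Q=W_r,\qquad R_l=u_{1,l}\cdots u_{r,l}.
\]
Thus $W_0=1$ and $W_{h+r}=QW_h$. The sets $\{mk+1,\dots,mk+k-1\}$, $m\ge0$, are
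called \emph{blocks}, and a partition is \emph{$k$-strict} if it has at most one
part in each block. Fu and Zeng introduced this notion to treat the identities
above together with the companion to Capparelli's identities found in \cite{bu1}.
Their main result \cite[Theorem 2.5]{fz} is the following.

\begin{theorem}[Fu--Zeng]\label{thm:FZ}
Let $r=2$ and $U_i=u_{i,1}+\dots+u_{i,k-1}$. The sum of $\omega_\pi$ over all
$k$-strict partitions is
\[
\frac{(-U_1,-W_1U_2;Q)_\infty}{(W_1,Q;Q)_\infty}.
\]
For those with distinct parts, the factor $(Q;Q)_\infty$ is omitted.
\end{theorem}

Konan \cite{kon} later obtained product formulas for overpartitions with arbitrary
row weights. If a part not divisible by $k$ is read as an overlined part, they
extend Theorem~\ref{thm:FZ} to every $r$. Recently Li \cite{li} gave series and
product forms of Boulet's weight for partitions whose odd-indexed or even-indexed
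parts are even, and Mogielnicki, Ono, Voss and Zhang \cite{movz} proved the
refinement of Berkovich and Uncu bijectively. These results do not say whether
$k$-strictness is needed. Formula \eqref{boulet} shows that it can be dropped when
$r=k=2$. Our first result is that half of it can always be dropped.

\begin{theorem}\label{thm:half}
Let $r=2$, let $U_i$ be as above, and let $L$ be any set of pairs $(l,l')$ with
$k>l\ge l'\ge1$. Consider the partitions in which $\pi_h$ and $\pi_{h+1}$ lie in
the same block only if $h$ is odd and their residues modulo $k$ form a pair in $L$.
With $E=\sum_{(l,l')\in L}u_{1,l}u_{2,l'}$, the sum of their weights is
\[
\frac{1}{(W_1,Q;Q)_\infty}\prod_{m\ge0}
\Bigl((1+U_1Q^m)(1+W_1U_2Q^m)+EQ^m(1-W_1Q^m)\Bigr).
\]
If $L$ contains no pair $(l,l)$, the sum over those with distinct parts is obtained
by omitting $(Q;Q)_\infty$.
\end{theorem}

Theorem~\ref{thm:FZ} is the case $L=\emptyset$. To show that the other half cannot
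be dropped, we have to say what a product is. Some convergence must be required,
because every power series with constant term $1$ is formally an infinite product.

\begin{Def}\label{def:prod}
A power series in the $x_{i,j}$ \emph{has a product formula} if it equals
$\prod_{n\ge1}F_n/G_n$, where $F_n$ and $G_n$ are polynomials with constant term $1$
and $\sum_n(|F_n-1|+|G_n-1|)$ converges locally uniformly in the domain $|Q|<1$.
\end{Def}

This covers every finite product of symbols $(f;Q^d)_\infty^{\pm1}$, with $f$ any
polynomial without constant term, and it places no bound on the degrees of the
factors. Our main result, Theorem~\ref{thm:main}, decides the existence of a product
formula for all $r\ge2$, all $k$, and all hereditary conditions on the parts in a
block. For unrestricted partitions the answer is as follows.

\begin{theorem}\label{thm:all}
The sum of $\omega_\pi$ over all partitions has a product formula if and only if
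$r=1$, or $k=1$, or $r=k=2$. For $r=2$, the sum over all strict partitions has a
product formula if and only if $k\le2$.
\end{theorem}

In Section~\ref{sec:main} we define block rules, establish the product formulas and
state the criterion. Its necessity is proved in Section~\ref{sec:zeros}, by showing
that otherwise a single polynomial factor would have infinitely many isolated zeros
on a line. Section~\ref{sec:boulet} deduces Theorem~\ref{thm:all} and two further
classifications. Section~\ref{sec:capp} gives a new partition identity, and
Section~\ref{sec:final} says what remains open.

\section{Block rules and main results}\label{sec:main}

\begin{Def}
A \emph{pattern} is a finite weakly decreasing sequence, possibly empty, with
entries in $\{1,\dots,k-1\}$. A \emph{rule} $\B=(\B_i)_{i\in\Z/r\Z}$ is a family of
sets of patterns, each containing the empty pattern. A partition $\pi$ \emph{obeys}
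$\B$ if, whenever $\pi_h,\dots,\pi_{h+n-1}$ are all of its parts in some block, the
sequence of their residues modulo $k$ belongs to $\B_h$. We write $\Phi_\B$ for the
sum of $\omega_\pi$ over these partitions. The rule is \emph{hereditary} if
\[
(l_1,\dots,l_n)\in\B_i\quad\Longrightarrow\quad
(l_1,\dots,l_{n-1})\in\B_i\ \text{ and }\ (l_2,\dots,l_n)\in\B_{i+1}.
\]
\end{Def}

Conditions on the residue of a part according to its position, conditions on
consecutive parts in a block, and upper bounds on the number of parts in a block
all give hereditary rules.

\begin{Def}
Let $\B$ be hereditary, and put $A_i=\{l:(l)\in\B_i\}$. A pattern of length two in
$\B_i$ is a \emph{link at $i$}. We call $\B$ \emph{$k$-strict at $i$} if it has no
link at $i$. In that case $\pi_h$ and $\pi_{h+1}$ never share a block when
$h\equiv i\pmod r$.
\end{Def}

A rule enters the generating function only through the polynomials
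\[
b_{i,n}=\sum_{(l_1,\dots,l_n)\in\B_i}u_{i,l_1}u_{i+1,l_2}\cdots u_{i+n-1,l_n}.
\]
We put $b_i(t)=\sum_{n\ge0}b_{i,n}t^n$ and, from now on, $U_i=b_{i,1}$. For an
interval of rows $I=[h+1,h+n]$ with $n\ge1$, and for any interval $J$ of positive
integers, define
\begin{equation}\label{eq:w}
w(I)=W_h(1-W_{h+1})\cdots(1-W_{h+n-1})\,b_{h+1,n},\qquad
K_J=\sum\ \prod_I w(I),
\end{equation}
where the sum is over all finite families of pairwise disjoint intervals
$I\subseteq J$, the empty family included. (In Viennot's terminology \cite{vie},
these are the trivial heaps of segments.) Note that $K_J$ splits into two factors
between rows $h$ and $h+1$ as soon as $w(I)=0$ for all $I$ containing both rows.
This happens in particular when $W_h=1$.

We now apply the vertical dissection of \cite{fz} to an arbitrary rule.

\begin{theorem}\label{thm:vert}
For any rule $\B$ and $0\le M\le\infty$, the sum of $\omega_\pi$ over the partitions
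that obey $\B$ and have at most $M$ parts is
\begin{equation}\label{eq:vert}
\Phi_M=\frac{K_{[1,M]}}{\prod_{h=1}^M(1-W_h)}.
\end{equation}
\end{theorem}

\begin{proof}
Cut the diagram into vertical strips of width $k$, numbered $m=0,1,\dots$. Strip $m$
consists of $h_m$ full rows followed by $n_m$ partial rows, whose lengths form the
pattern of the $m$th block. Hence
\begin{equation}\label{eq:strips}
\Phi_M=\sum\ \prod_{m\ge0}W_{h_m}b_{h_m+1,n_m},
\end{equation}
summed over the sequences of pairs $(h_m,n_m)$ of non-negative integers that are
eventually $(0,0)$ and satisfy $h_m\ge h_{m+1}+n_{m+1}$ and $h_0+n_0\le M$.

The strips with $n_m>0$ give disjoint intervals $[h_m+1,h_m+n_m]\subseteq[1,M]$. Fix
this family. A strip $(h,0)$ with $1\le h\le M$ can then occur any number of times,
unless $h$ and $h+1$ lie in the same interval, in which case it cannot occur. The
order of the strips is forced. Summing over the multiplicities gives
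$\prod(1-W_h)^{-1}$ over the permitted $h$, and \eqref{eq:vert} follows.
\end{proof}

For example, if $k=3$, then $\pi=(8,7,6,2,1,1)$ has the strips $(3,3)$, $(3,0)$,
$(0,2)$ and the intervals $[4,6]$, $[1,2]$.

The passage from \eqref{eq:strips} to \eqref{eq:vert} is valid for arbitrary
quantities $b_{i,n}$ with $b_{i,0}=1$, whether or not they come from a rule. The
horizontal dissection is also stated in this generality.

\begin{lemma}\label{lem:hor}
Suppose that $b_i(t)=\phi(t^r)\,b_i^\circ(t)$ for all $i$, where
$\phi(s)=1+\phi_1s+\cdots$ does not depend on $i$.
\begin{enumerate}
\item[(i)] If $b$ and $b^\circ$ come from rules $\B$ and $\B^\circ$, then
$\Phi_\B=\Phi_{\B^\circ}\prod_{m\ge0}\phi(Q^m)$.
\item[(ii)] If $r=2$, $M$ is odd and $W_M=1$, then $K_{[1,M]}$ is the same for $b$
and for $b^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{eq:strips}, expand $b_{i,n}=\sum_j\phi_jb^\circ_{i,n-rj}$. If the term $j$
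is chosen in strip $m$, lower $n_m$ and $h_0,\dots,h_{m-1}$ by $rj$. This preserves
the inequalities between strips and the residues of the heights modulo $r$, and it
extracts the factor $\phi_jQ^{mj}$. Doing so for all $m$ is reversible. Thus
\[
\Phi_M=\sum_{0\le j\le M/r}\gamma_j\Phi^\circ_{M-rj},\qquad\text{where}\quad
\sum_{j\ge0}\gamma_js^j=\prod_{m\ge0}\phi(Q^ms).
\]
The case $M=\infty$ is (i). For (ii), the $\gamma_j$ are rational in $Q$, because
their generating series $\Gamma$ satisfies $\Gamma(s)=\phi(s)\Gamma(Qs)$. By
\eqref{eq:vert},
\[
K_{[1,M]}=\sum_j\gamma_jK^\circ_{[1,M-2j]}\prod_{h=M-2j+1}^M(1-W_h).
\]
The substitution $W_1=Q^{-(M-1)/2}$ kills every term with $j\ge1$. What remains is
an identity of Laurent polynomials in $Q$, so it holds for every $Q\ne0$.
\end{proof}

\begin{remark}\label{rem:mult}
Inserting $r$ parts equal to $mk$ preserves any rule and multiplies the weight by
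$Q^m$. So if each multiple of $k$ is required to occur fewer than $r$ times, the
generating function becomes $(Q;Q)_\infty\Phi_\B$. For $r=2$ this is the argument
of \cite[Theorem 2.4]{fz}.
\end{remark}

\begin{theorem}\label{thm:prod}
Let $\B$ be hereditary and $k$-strict at $c$, where $0\le c<r$. Let $p(y)$ be the
polynomial obtained from $K_{[c+1,c+r]}$ by replacing each $W_h$ in \eqref{eq:w},
including $W_0$, with $yW_h$. Then
\begin{equation}\label{eq:prod}
\Phi_\B=\frac{K_{[1,c]}\ \prod_{m\ge0}p(Q^m)}{(W_1,\dots,W_r;Q)_\infty}.
\end{equation}
\end{theorem}

\begin{proof}
By heredity, $w(I)=0$ if $I$ contains $h$ and $h+1$ for some $h\equiv c\pmod r$.
Hence $K_{[1,\infty)}=K_{[1,c]}\prod_{m\ge0}K_{[c+mr+1,\,c+mr+r]}$. The $m$th factor
is $p(Q^m)$, since $W_{h+mr}=Q^mW_h$.
\end{proof}

As $p(0)=1$, this is a product formula. For $r=2$ and $c=0$ we have
\[
p(y)=(1+yU_1)(1+yW_1U_2)+y(1-yW_1)b_{1,2}.
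\]
Together with Remark~\ref{rem:mult}, this proves Theorem~\ref{thm:half}. The
doubly bounded version is a finite product.

\begin{corollary}
If $\B$ is hereditary and $k$-strict at $0$, then for every $M\ge0$,
\[
\sum_{n\ge0}t^n\sum_\pi\omega_\pi=
\frac{\prod_{m=0}^{M-1}p(tQ^m)}{\prod_{h=0}^{rM}(1-tW_h)},
\]
where $\pi$ obeys $\B$ and has at most $rM$ parts, each at most $kn$.
\end{corollary}

\begin{proof}
Repeat the two preceding dissections with exactly $n$ strips, allowing the empty
strip $(0,0)$, and mark each strip with $t$.
\end{proof}

There is one more source of products.

\begin{Def}
Let $r=2$ and $1\le\rho\le\infty$, and let $\B^\circ$ be a rule in which no pattern
contains the entry $l$ twice. The \emph{$(l,\rho)$-extension} of $\B^\circ$ is the
rule $\B$ such that $\B_i$ consists of the patterns obtained by inserting at most
$\rho$ pairs $l,l$ into a pattern of $\B_i^\circ$.
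\end{Def}

A pattern of $\B_i$ is determined by its monomial. So $\B$ is this extension exactly
when $b_i(t)=\phi(t^2)b_i^\circ(t)$ for both $i$, with
$\phi(s)=\sum_{j=0}^\rho(R_ls)^j$. In that case Lemma~\ref{lem:hor} gives
\begin{equation}\label{eq:ext}
\Phi_\B=\frac{(R_l^{\rho+1};Q^{\rho+1})_\infty}{(R_l;Q)_\infty}\,\Phi_{\B^\circ},
\end{equation}
where the numerator is $1$ if $\rho=\infty$. Boulet's formula \eqref{boulet} is the
case where $k=2$, $\rho=\infty$, and $\B^\circ$ defines the $2$-strict partitions.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $k\ge1$, and let $\B$ be a hereditary rule. Then $\Phi_\B$ has a
product formula if and only if, for some $i$, one of the following holds:
\begin{enumerate}
\item[(a)] $\B$ is $k$-strict at $i$;
\item[(b)] $r=2$, $\max A_i=\min A_{i+1}=l$, and for some $\rho$ the rule $\B$ is the
$(l,\rho)$-extension of a hereditary rule that is $k$-strict at $i$.
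\end{enumerate}
\end{theorem}

Sufficiency follows from \eqref{eq:prod} and \eqref{eq:ext}. Necessity is proved in
the next section.

\section{Zeros of the generating function}\label{sec:zeros}

In this section $r\ge2$, the rule $\B$ is hereditary, and $\Phi_\B$ has a product
formula. We assume that (a) fails. Thus there is a link at every $i$, and every $A_i$
is nonempty. We must show that $r=2$ and that (b) holds.

\subsection{An equivalence relation on the rows}

Put $N=K_{[1,\infty)}$. The $u_{i,l}$ and $W_1,\dots,W_r$ are coordinates on the
torus where all $x_{i,j}\ne0$. We use them on the larger space
$\C^{r(k-1)}\times(\C^*)^r$, in which we consider the open sets
\[
\cO=\{|Q|<1,\ |R_l|<1\text{ for all }l\},\qquad
\cO^*=\cO\cap\{u_{i,l}\ne0\text{ for all }i,l\}.
\]
Deleting $r$ equal entries $l$ from a pattern divides its monomial by $R_l$, and only
finitely many patterns admit no such deletion. So $\sum_n|b_{i,n}|$ converges locally
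uniformly when all $|R_l|<1$. When $|Q|<1$, the same is true of $\sum_h|W_h|$ and
$\prod_h(1+|W_h|)$. Hence $\sum_I|w(I)|$ converges locally uniformly under both
conditions, and $N$ is holomorphic on $\cO$. As a function of the $x_{i,j}$, it is
holomorphic on the star-shaped domain defined by the same inequalities.

Call an irreducible polynomial $P\in\C[u,W^{\pm1}]$, taken up to units, a
\emph{divisor of $N$} if $N$ vanishes at every zero of $P$ in $\cO$.

\begin{lemma}\label{lem:div}
Near any point of $\cO^*$, the zero set of $N$ is the union of the zero sets of
finitely many divisors.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:vert} and analytic continuation from $x=0$,
\[
N\prod_nG_n=\prod_nF_n\prod_{h\ge1}(1-W_h)\qquad\text{on }\cO^*.
\]
All the factors in the three products are Laurent polynomials in $u,W$. Near a point
$\eta\in\cO^*$, all but finitely many of them multiply to a nonvanishing holomorphic
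function. So near $\eta$, the function $N$ is a unit times $\prod P^{\epsilon_P}$,
over finitely many irreducible $P$ that vanish at $\eta$. Here $\epsilon_P$ is the net
exponent of $P$ in the three products, which does not depend on $\eta$.

Distinct irreducible polynomials have no common local component and $N$ is
holomorphic, so $\epsilon_P\ge0$. If $\epsilon_P>0$, then $N$ vanishes at all zeros of
$P$ in $\cO^*$. These are dense among its zeros in $\cO$, because $P$ is not one of the
variables $u_{i,l}$. So $P$ is a divisor.
\end{proof}

On the subspace where $u_{i,l}=0$ for all $i\not\equiv h\pmod r$, only intervals of
length one contribute to $N$, and
\begin{equation}\label{eq:axis}
N=\prod_{g\ge1,\ g\equiv h}(1+W_{g-1}U_h).
\end{equation}
For each row $h\ge1$, let $Z_h$ be the irreducible subvariety of this subspace given
by $1+W_{h-1}U_h=0$.

\begin{lemma}\label{lem:equiv}
There is an equivalence relation $\sim$ on the rows $h\ge1$ with the following
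properties.
\begin{enumerate}
\item[(i)] If an irreducible algebraic variety $V$ meets both $Z_h\cap\cO$ and
$Z_{h'}\cap\cO$, and $N$ vanishes on $V\cap\cO$, then $h\sim h'$.
\item[(ii)] Every equivalence class is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in Z_h\cap\cO$, and choose $l\in A_h$ with $u_{h,l}\ne0$ at $\xi$. Since
$0<|Q|<1$, exactly one factor of \eqref{eq:axis} vanishes at $\xi$, so
$\partial N/\partial u_{h,l}\ne0$ there. Near $\xi$, the zero set of $N$ is therefore a
connected smooth hypersurface $\Sigma$, on which $u_{h,l}$ is a nonvanishing function
of the other variables. In particular $\Sigma$ meets $\cO^*$.

By Lemma~\ref{lem:div}, some divisor $P_\xi$ vanishes on a nonempty open subset of
$\Sigma$, and hence on all of $\Sigma$. It is the only divisor vanishing at $\xi$,
since the zero set of any such divisor is, near $\xi$, a hypersurface inside $\Sigma$.

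If $V$ is an irreducible variety through $\xi$ and $N=0$ on $V\cap\cO$, then $P_\xi$
vanishes on a neighbourhood of $\xi$ in $V$, and hence on $V$. Taking $V=Z_h$ shows
that $P_\xi$ depends only on $h$. Call it $P_h$, and define $h\sim h'$ to mean
$P_h=P_{h'}$. Then (i) follows.

For (ii), fix $W$ with $|Q|<1$, a residue $i$ and some $l\in A_i$, and restrict a
divisor $P$ to the $u_{i,l}$-axis. This polynomial in one variable is nonzero at the
origin, because $N=1$ there. It vanishes at the distinct points $-1/W_{h-1}$ for all
$h\equiv i$ with $P_h=P$. So there are finitely many such $h$.
\end{proof}

\subsection{The case $r\ge3$}

Let $h\ge1$, and let $(l,l')$ be a link at $h$. Fix $W$ with $|Q|<1$ and $W_h\ne1$, and
set all the $u$ variables to zero except $u=u_{h,l}$ and $u'=u_{h+1,l'}$. Since
$r\ge3$, every interval containing row $h-1$ or row $h+2$ has weight zero. So on this
plane $N$ has the factor
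\[
K_{[h,h+1]}=(1+W_{h-1}u)(1+W_hu')+W_{h-1}(1-W_h)uu'.
\]
This polynomial is irreducible because $W_h\ne1$. Its zero set meets $Z_h\cap\cO$ at
$u'=0$ and $Z_{h+1}\cap\cO$ at $u=0$. Hence $h\sim h+1$ for all $h$, which contradicts
Lemma~\ref{lem:equiv}(ii). This proves Theorem~\ref{thm:main} for $r\ge3$.

\subsection{The case $r=2$}

Now a link can no longer be isolated by setting variables to zero. We isolate a short
interval of rows by letting $Q$ be a root of unity instead.

Choose complex numbers $a_{i,l}$, for $l\in A_i$, with $\sum_la_{i,l}=1$ for $i=1,2$.
Restrict to the plane $u_{i,l}=a_{i,l}v_i$, the remaining $u_{i,l}$ being zero and the
index of $v_i$ being read modulo $2$. Then
\[
b_{i,n}=c_{i,n}\,v_iv_{i+1}\cdots v_{i+n-1},\qquad c_{i,0}=c_{i,1}=1,
\]
where the $c_{i,n}$ are polynomials in the $a$'s. For finite $J$,
\begin{equation}\label{eq:axes}
K_J(v_1,0)\,K_J(0,v_2)=\prod_{h\in J}(1+W_{h-1}v_h).
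\end{equation}
We say that row $h$ \emph{lies on} a polynomial $f$ if $f$ vanishes at the point
$v_h=-1/W_{h-1}$, $v_{h+1}=0$.

A \emph{window} is an interval $J=[g+1,g+n]$ of odd length $n=2e+1\ge3$ with $g>n$.
Let $2d$ be whichever of $g$ and $g+n$ is even, so that $d>e$. In a window we always
take $Q=\zeta$, a primitive $d$th root of unity, and choose $W_1$ so that
$W_g=W_{g+n}=1$. Then
\[
W_{g+2j}=\zeta^j,\qquad W_{g+2j+1}=\zeta^{j-e}\qquad(0\le j\le e).
\]
By \eqref{eq:axes}, each row of $J$ lies on exactly one irreducible factor of
$K_J\in\C[v_1,v_2]$. Two rows are \emph{joined} in $J$ if they lie on the same factor.
The degree of $K_J$ in $v_i$ does not drop on the $v_i$-axis. So the degree of each
factor in $v_i$ is the number of rows $h\equiv i\pmod 2$ of $J$ that lie on it.

\begin{lemma}\label{lem:window}
If only windows of bounded length are used, neither of the following can happen:
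\begin{enumerate}
\item[(i)] every sufficiently large row is joined to a later row in some window;
\item[(ii)] every sufficiently large row of one parity is joined to a later row of the
same parity in some window.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $h$ is joined to $h'$ in the window $J=[g+1,g+n]$. We claim that
\begin{equation}\label{eq:claim}
h\sim h''\quad\text{for some }h''\equiv h'\pmod{2d}.
\end{equation}
In this window $W_1$ is a power of $\zeta$. Choose $m$ with $W_1=\zeta^{-m}$ and
$2m+1\ge g+n$. Now let $Q$ be a variable and put $W_1=Q^{-m}$. Then $W_{2m+1}=1$, so
$N=K\cdot K_{[2m+2,\infty)}$, where $K=K_{[1,2m+1]}\in\C[v_1,v_2,Q^{\pm1}]$.

Let $f$ be the irreducible factor of $K$ on which row $h$ lies identically in $Q$,
normalized by $f(0,0,Q)=1$. By \eqref{eq:axes},
\[
f(v_1,0,Q)\,f(0,v_2,Q)=\prod_{y\in S}(1+W_{y-1}v_y)
\]
for a set $S$ of rows containing $h$. Lemma~\ref{lem:equiv}(i), applied to the variety
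$f=0$, shows that all rows in $S$ are equivalent.

Next put $Q=\zeta$. The sequence $(W_y)$ now has period $2d$, and it equals $1$ at
$y=g$ and $y=g+n$. Each of $0$ and $2m+1$ is congruent to $g$ or $g+n$ modulo $2d$. So
$K$ is a product of copies of $K_J$ and $K_{J'}$, where $J'=[g+n+1,g+2d]$. The zeros of
$K_JK_{J'}$ on the two axes are simple, so row $h$ lies on just one of its irreducible
factors. That factor must therefore divide $f(v_1,v_2,\zeta)$. Thus $h'$ lies on
$f(v_1,v_2,\zeta)$, and $S$ contains a row $h''\equiv h'\pmod{2d}$. This proves
\eqref{eq:claim}.

In \eqref{eq:claim}, either $h''\ge h'$ or $h''\le h'-2d\le n$. All classes are finite,
so there are classes that consist of arbitrarily large rows and contain a row of
prescribed parity. In such a class the alternative $h''\le n$ is excluded. Take for $h$
the largest row of the class in case (i), and its largest row of the given parity in
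case (ii). Then $h''\ge h'>h$ is a contradiction.
\end{proof}

We now compute in a window, numbering its rows $1,\dots,2e+1$. Let $X$ and $Y$ be the
reciprocals of the variables $v$ attached to its first and second rows. Then
$\widetilde K=X^{e+1}Y^eK_J$ is a sum of products, over all ways of cutting $J$ into
intervals. Row $2j+1$ on its own contributes $X+\zeta^j$, and row $2j+2$ on its own
contributes $Y+\zeta^{j-e}$. A longer interval contributes a nonzero constant times the
corresponding $c_{i,n}$. The irreducible factors of $\widetilde K$ correspond to those
of $K_J$.

Put $c_i(t)=\sum_nc_{i,n}t^n$. By Lemma~\ref{lem:hor}(ii), applied after shifting the
rows by $g$, the polynomial $\widetilde K$ does not change when $c_1(t)$ and $c_2(t)$
are divided by the same even series with constant term $1$.

\begin{lemma}\label{lem:shape}
For some $i$, with $\psi(t)$ the even part of $c_i(t)$ and $E=c_{i+1,2}-c_{i,2}$, we
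have
\[
c_i(t)=\psi(t)(1+t),\qquad c_{i+1}(t)=\psi(t)(1+t+Et^2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} For a window of length $3$ whose first row is congruent to $i$,
\begin{align*}
\widetilde K&=(X+1)(X+\zeta)(Y+\zeta^{-1})\\
&\quad+(1-\zeta^{-1})\bigl(c_{i,2}(X+\zeta)-c_{i+1,2}(X+1)+c_{i,3}(1-\zeta)\bigr).
\end{align*}
This is linear in $Y$. It is divisible by $X+1$ exactly when $c_{i,3}=c_{i,2}$, and by
$X+\zeta$ exactly when $c_{i,3}=c_{i+1,2}$. So rows $1$ and $2$ are joined if
$c_{i,3}\ne c_{i,2}$, and rows $2$ and $3$ are joined if $c_{i,3}\ne c_{i+1,2}$. Using
windows of both parities, we see that every large row $h\equiv i$ is joined to $h+1$
unless
\begin{equation}\label{eq:star}
c_{1,3}=c_{2,3}=c_{i,2}.
\end{equation}
By Lemma~\ref{lem:window}(i), \eqref{eq:star} holds for some $i$. Fix this $i$, and
divide both series by $\psi(t)$. Keeping the same notation, we now have
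\[
c_{i,2j}=0\quad(j\ge1),\qquad c_{1,3}=c_{2,3}=0,\qquad c_{i+1,2}=E.
\]
If $E\ne0$, then \eqref{eq:star} fails for $i+1$, so every large row congruent to $i+1$
is joined to the next row.

\emph{Step 2.} It remains to show that $c_{1,\nu}=c_{2,\nu}=0$ for all $\nu\ge4$. If
not, choose $\nu\ge4$ minimal and $i'$ with $c_{i',\nu}\ne0$. Consider the windows of
length $2e+1\in\{\nu,\nu+1\}$ whose first row is congruent to $i'$. Then $e\ge2$ and
\[
\widetilde K=\widetilde K_0+\lambda(X),
\]
where $\widetilde K_0$ collects the terms made of intervals of length at most two. The
polynomial $\lambda$ is nonzero. It is constant if $\nu$ is odd. If $\nu$ is even it has
degree one, because then $i'=i+1$ and the interval $[2,\nu+1]$ has weight zero. There
are three cases.

\begin{itemize}
\item $E=0$. Here $\widetilde K_0=\alpha(X)\beta(Y)$, where $\alpha$ has degree $e+1$
and simple roots, and $\beta$ has degree $e$. A factor of $\widetilde K$ of degree one
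in $Y$ would give a rational function $\mu$ with
$\beta(\mu(X))=-\lambda(X)/\alpha(X)$. The right side has a simple pole, while every
pole of the left side has order at least $e\ge2$. So there is no such factor, and row
$2$ is joined to a later even row. This contradicts Lemma~\ref{lem:window}(ii).

\item $E\ne0$ and $i'=i$. Then $\nu$ is odd and $\lambda$ is constant. Since $X+1$
divides $\widetilde K_0$, it does not divide $\widetilde K$. So row $1$ is joined to a
later row.

\item $E\ne0$ and $i'=i+1$. Then, for certain constants $\kappa_j$,
\[
\widetilde K_0=(X+\zeta^e)\prod_{j=0}^{e-1}H_j,\qquad
H_j=(X+\zeta^j)(Y+\zeta^{j-e})+\kappa_j.
\]
Suppose that row $2$ is joined to no later row. Its factor is then $Y+\zeta^{-e}$ or
$(X+1)(Y+\zeta^{-e})+\kappa$. In both cases $\widetilde K$ vanishes on a curve
$Y=-\zeta^{-e}-\kappa/(X+1)$, with $\kappa=0$ allowed. On this curve $H_0$ is constant,
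and each other $H_j$ has exact order $X$ as $X\to\infty$. So $\widetilde K_0$ is either
identically zero there or has exact order $X^e$. Neither is compatible with
$\widetilde K_0=-\lambda$. Hence row $2$ is joined to a later row.
\end{itemize}

In the last two cases every large row congruent to $i$ is joined to a later row. By
Step 1, so is every large row congruent to $i+1$. This contradicts
Lemma~\ref{lem:window}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r=2$]
For fixed $i$, the conclusion of Lemma~\ref{lem:shape} is a system of polynomial
equations in the $a$'s. An affine space is not the union of two proper algebraic
subsets, so the same $i$ works for all choices of the $a$'s. By homogeneity we obtain
the identities
\begin{equation}\label{eq:shape}
b_i(t)=\phi(t^2)(1+U_it),\qquad b_{i+1}(t)=\phi(t^2)(1+U_{i+1}t+Et^2)
\end{equation}
in the variables $u$, where now $\phi(s)=\sum_jb_{i,2j}s^j$ and $E=b_{i+1,2}-b_{i,2}$.
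In particular,
\[
b_{i,3}=U_ib_{i,2},\qquad b_{i+1,3}=U_{i+1}b_{i,2}.
\]

Let $(l,l')$ be a link at $i$. The monomial $u_{i,l}^2u_{i+1,l'}$ occurs in $b_{i,3}$,
so $(l,l',l)\in\B_i$, and hence $l'=l$. Thus every link at $i$ has equal entries. If
$A_i$ contained some $j>l$, the first identity would give $(j,l,l)\in\B_i$. If
$A_{i+1}$ contained some $j<l$, the second would give $(l,l,j)\in\B_{i+1}$. By heredity,
either would produce a link at $i$ with unequal entries. So $\max A_i=l=\min A_{i+1}$,
and $(l,l)$ is the only link at $i$.

A pattern of even length in $\B_i$ is a concatenation of links at $i$. By heredity it
follows that $\phi(s)=\sum_{j=0}^\rho(R_ls)^j$ for some $1\le\rho\le\infty$. Let
$\B^\circ$ consist of the patterns of $\B$ of length at most one, together with the
links at $i+1$ other than $(l,l)$. This rule is hereditary and $k$-strict at $i$. Since
$(l,l,l)\in\B_i$, the pattern $(l,l)$ is a link at $i+1$, so $E=b^\circ_{i+1,2}$. Now
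\eqref{eq:shape} says that $\B$ is the $(l,\rho)$-extension of $\B^\circ$. This is (b).
\end{proof}

\section{Application to Boulet's generating functions}\label{sec:boulet}

We first classify the residue conditions that depend on the position of a part. The
conditions studied in \cite{ss,li} are of this kind, with $r=k=2$.

\begin{corollary}\label{cor:res}
Let $r\ge2$, and let $A_i\subseteq\{1,\dots,k-1\}$ for $i\in\Z/r\Z$. Consider the
partitions in which every $\pi_h$ is congruent modulo $k$ to $0$ or to an element of
$A_h$. The sum of their weights has a product formula if and only if, for some $i$,
\begin{itemize}
\item every element of $A_i$ is smaller than every element of $A_{i+1}$, or
\item $r=2$ and $\max A_i=\min A_{i+1}$.
\end{itemize}
For $r=2$, the same criterion holds for those with distinct parts.
\end{corollary}

\begin{proof}
Let $\B$ consist of all patterns compatible with the sets $A_i$, and let $\B^\circ$
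consist of those without repeated entries. The first condition is (a) for $\B$, and the
second is implied by (b). Conversely, if $r=2$ and $\max A_i=\min A_{i+1}=l$, then
$\B^\circ$ is $k$-strict at $i$ and $\B$ is its $(l,\infty)$-extension.

For $r=2$, the strict partitions have generating function
$(Q;Q)_\infty\Phi_{\B^\circ}$, by Remark~\ref{rem:mult}. Condition (b) cannot hold for
$\B^\circ$. Condition (a) says that no element of $A_i$ exceeds an element of $A_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $r=1$ the sum is $1/(u_{1,1},\dots,u_{1,k-1},Q;Q)_\infty$. For $r\ge2$, apply
Corollary~\ref{cor:res} with all $A_i=\{1,\dots,k-1\}$.
\end{proof}

The most direct way to weaken $k$-strictness is to allow more parts in each block. This
almost never gives a product.

\begin{corollary}
Let $r,k,\sigma\ge2$. The sum of $\omega_\pi$ over the partitions with at most $\sigma$
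parts in each block has a product formula if and only if $r=k=2$ and $\sigma$ is odd.
\end{corollary}

\begin{proof}
Condition (a) fails, and (b) forces $r=k=2$. The rule $\B^\circ$ then defines the
$2$-strict partitions, and its $(1,\rho)$-extension allows $2\rho+1$ parts in a block.
\end{proof}

\section{Application to a companion of Capparelli's identities}\label{sec:capp}

Fu and Zeng \cite[Theorem 2.8]{fz} extended the companion identity of \cite{bu1} to all
$k\ge3$. They counted $k$-strict partitions into distinct parts, allowing one nonzero
residue in the odd positions and another in the even positions. An identity persists
when $k$-strictness is removed altogether.

\begin{theorem}\label{thm:comp}
Let $k>l>l'\ge1$ with $l+l'\ne k$. For all $n,i,j\ge0$, the following two sets of
partitions of $n$ into distinct parts have the same size.
\begin{enumerate}
\item[(I)] Modulo $k$, the odd-indexed parts are congruent to $0$ or $l$, and the
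even-indexed parts to $0$ or $l'$. Exactly $i$ parts are congruent to $l$, and exactly
$j$ to $l'$.
\item[(II)] Modulo $2k$, all parts are congruent to $0$, $k$, $l$, $l+l'$ or $k+l'$. At
most one part not divisible by $k$ lies between any two consecutive multiples of $2k$.
Exactly $i$ parts are congruent to $l$ or $l+l'$, and exactly $j$ to $l+l'$ or $k+l'$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (I), two consecutive parts can share a block only if the first is odd-indexed,
because $l>l'$. Apply the last assertion of Theorem~\ref{thm:half} with $L=\{(l,l')\}$,
$u_{1,l}=sq^l$, $u_{2,l'}=tq^{l'}$, all other $u$ equal to zero, and $W_h=q^{kh}$. Since
$1/(q^k;q^{2k})_\infty=(-q^k;q^k)_\infty$, the generating function of (I), with terms
$s^it^jq^n$, is
\[
(-q^k;q^k)_\infty\prod_{m\ge0}
\bigl(1+sq^{2km+l}+stq^{2km+l+l'}+tq^{2km+k+l'}\bigr).
\]
This is also the generating function of (II).
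\end{proof}

\begin{example}
For $(k,l,l')=(4,2,1)$, $n=15$ and $i=j=1$, the two sets are
\begin{align*}
\text{(I)}&:\ (14,1),\ (10,5),\ (8,5,2),\ (6,5,4),\ (8,4,2,1);\\
\text{(II)}&:\ (13,2),\ (12,3),\ (11,4),\ (10,5),\ (8,4,3).
\end{align*}
The last two partitions in (I) are not $4$-strict.
\end{example}

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:main} concerns the weight with all $rk$ variables independent. A
specialization, for instance to a single variable $q$, can be a product even when the
full series is not, and we do not classify such specializations. Nor do we treat rules
that are not hereditary, although Theorem~\ref{thm:vert} applies to them.

One can also fill the diagram periodically with respect to an arbitrary sublattice of
finite index in $\Z^2$. Theorem~\ref{thm:all} settles the lattices $r\Z\times k\Z$. For
the other lattices the zeros \eqref{eq:axis} are not available, and the method of
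Section~\ref{sec:zeros} does not apply as it stands.

\end{document}
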